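\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}

\begin{document}

\title{\textbf{A short proof of the sharp large time behaviour in
$N$-dimensional Fisher-KPP equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Roquejoffre, Rossi and Roussier-Michon asserts that a solution of
$\partial_tu=\Delta u+u-u^2$ in $\RR^N$ with compactly supported initial datum
approaches $U\big(|x|-2t+\frac{N+2}2\ln t+s^\infty(x/|x|)\big)$, where $U$ is the
minimal travelling front and $s^\infty$ is a Lipschitz function on the sphere. We
give a short proof, whose only tools are the maximum principle and the explicit
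heat kernel of a half-space. It also provides a formula for $s^\infty$ and a bound
on its Lipschitz constant.
\end{abstract}

\section{Introduction}
\label{s1}

We consider, in any dimension $N\geq1$, the Cauchy problem
\begin{equation}
\label{KPP}
\begin{array}{ll}
\partial_tu=\Delta u+u-u^2,&\quad t>1,\ x\in\RR^N,\\
u(1,x)=u_0(x),&\quad x\in\RR^N.
\end{array}
\end{equation}
The datum $u_0$ is continuous and, for some $R>0$,
\begin{equation}
\label{data}
0\leq u_0\leq1,\qquad u_0\not\equiv0,\qquad u_0(x)=0\ \hbox{ for }|x|>R.
\end{equation}
The bounded solution $u$ is then global and classical, with $0<u<1$ for $t>1$. By
the work of Aronson and Weinberger \cite{AW}, it invades the whole space at the
speed $c_*=2$. This is also the least speed of a travelling front. The
corresponding profile $U$ is strictly decreasing and solves
\begin{equation}
\label{wave}
U''+2U'+U-U^2=0,\qquad U(-\infty)=1,\quad U(+\infty)=0.
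\end{equation}
It is unique up to translation, and it is classical (see for instance
\cite{Br,HNRR}) that one of its translates, which we select, satisfies
\begin{equation}
\label{tail}
U(r)\sim re^{-r}\quad\hbox{as }r\to+\infty.
\end{equation}

In one space dimension, convergence in shape to $U$, for a step datum, goes back to
Kolmogorov, Petrovskii and Piskunov \cite{KPP}. Bramson \cite{Br} located the front
at $2t-\frac32\ln t+\mathrm{const}+o(1)$ by probabilistic methods. PDE proofs came
later: that of Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} has precision
$O(1)$, and that of Nolen, Roquejoffre and Ryzhik \cite{NRR} has precision $o(1)$.

In higher dimensions, G\"artner \cite{Ga} showed that the level sets of $u$ remain
at a bounded distance from the sphere of radius
\begin{equation}
\label{defm}
m(t)=2t-k\ln t,\qquad k=\frac{N+2}2,
\end{equation}
and Ducrot \cite{Du} gave an analytic proof of this fact. The bounded remainder was
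then shown to converge by Roquejoffre, Rossi and Roussier-Michon \cite{RRR}. Our
purpose is to give a simpler proof of their theorem, in the following form.

\begin{thm}
\label{main}
Assume \eqref{data}. There is a function $s^\infty:\Sph\to\RR$, satisfying
$|s^\infty(\Theta)-s^\infty(\Theta')|\leq R|\Theta-\Theta'|$ for all
$\Theta,\Theta'\in\Sph$, such that
\begin{equation}
\label{conv}
\lim_{t\to+\infty}\ \sup_{x\neq0}\ \bigg|u(t,x)-
U\bigg(|x|-2t+\frac{N+2}2\ln t+s^\infty\Big(\frac x{|x|}\Big)\bigg)\bigg|=0.
\end{equation}
It is given by
\begin{equation}
\label{formula}
e^{-s^\infty(\Theta)}=\lim_{t\to+\infty}\frac1{(4\pi)^{N/2}}
\int_{\RR^N}(x\cdot\Theta-2t)^+\,e^{x\cdot\Theta-2t}\,u(t,x)\,dx.
\end{equation}
\end{thm}

\noindent This contains Theorem 1.1 of \cite{RRR}, where $u_0$ lies between the
indicator functions of two balls. Another normalisation of $U$ would only add a
constant to $s^\infty$.

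The proof in \cite{RRR} is, to our knowledge, the only one available, and its
barriers are still in use in the recent work \cite{LZ}. It is set in polar
coordinates, in the frame $m(t)$, and in self-similar variables. It needs sub and
super solutions of Fife-McLeod type driven by a system of differential equations,
an estimate of the angular derivatives, a compactness argument based on parabolic
regularity, and a mollification of the limiting amplitude. None of this is needed
below. We treat one direction at a time, in Cartesian coordinates and in a frame of
constant speed $2$. Every boundary is then a fixed hyperplane, so that every linear
problem is solved by an explicit formula. The directions are tied together at the
very end by a reflection. We use no earlier result on the position of the front,
either in dimension $N$ or in dimension one.

Several ingredients have a history. Comparison with a Dirichlet heat equation comes
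from \cite{HNRR}. The scheme that consists in finding the tail of $u$ first, then
applying the maximum principle to the weighted difference between $u$ and a wave, is
that of \cite{NRR,RRR}. Trapping $u$ by linear solutions restarted at a large time
is an idea of Bramson \cite[Section 8]{Br}; for $N=1$ it leads to a formula of the
type \eqref{formula}, see \cite{ABK}. The integral in \eqref{formula} is a
deterministic relative of the derivative martingale \cite{LS,SBM}, and Lemma
\ref{rough} below is an analytic version of the first moment bounds with a straight
barrier used for branching Brownian motion, see for instance \cite{Rob}. Directional
weights, supporting half-spaces and first moments are used by Hu \cite{Hu} on
$\mathbb{Z}^d$, where a bounded phase is obtained along the axes. A longitudinal
first moment also appears in Wang's study \cite{Wa} of a transmission problem.
Finally, the reflection argument is due to Jones \cite{Jo}; see also \cite{Be}, and
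\cite{Ro,LZ} for the angular estimates that it yields. Our contribution is the
observation that three comparisons in half-spaces, on suitably chosen time
intervals, reach the precision $o(1)$ in every dimension.

Section \ref{s2} sets up the equation and explains the plan. Section \ref{s3}
describes the solution ahead of the front, Section \ref{s4} completes the proof, and
Section \ref{s5} contains some comments.

\section{Preparing the equation, plan of the proof}
\label{s2}

The maximum principle will always be used in the following standard form
\cite[Chapter~3]{PW}. Let $\Omega$ be $\RR^N$ or an open half-space, and let
$\partial_tw-\Delta w+cw\leq0$ in $(t_0,t_1]\times\Omega$, with $c$ bounded. If $w$
is bounded above by a multiple of $1+|y|$, and $\limsup w\leq0$ at every point of
the parabolic boundary, then $w\leq0$.

Fix a direction $\Theta\in\Sph$. We write $y=(y_1,y')$ in an orthonormal basis
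whose first vector is $\Theta$. The letter $C$ stands for positive constants that do
not depend on the time and space variables. We now make three preparations.

\begin{enumerate}
\item We move at speed $2$ in the direction $\Theta$ and remove the exponential
decay of the wave, by setting $v(t,y)=e^{y_1}u(t,y+2t\Theta)$. Then
\begin{equation}
\label{eqv}
\partial_tv-\Delta v+e^{-y_1}v^2=0,\qquad 0\leq v\leq e^{y_1}.
\end{equation}
For every $\beta\in\RR$, the planar wave gives a steady solution
$V_\beta(y)=e^{y_1}U(y_1+\beta)$ of \eqref{eqv}. By \eqref{tail}, it grows at most
linearly.

\item Let $G_t(y)=(4\pi t)^{-N/2}e^{-|y|^2/4t}$. Since $u_0\leq CG_1$ and
$\partial_tu\leq\Delta u+u$, we have $u(t,x)\leq Ce^tG_t(x)$. In terms of $v$, this
reads
\begin{equation}
\label{gauss}
v(t,y)\leq CG_t(y),\qquad t\geq1,\ y\in\RR^N.
\end{equation}

\item By the method of images, the Dirichlet heat kernel of the half-space
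$\{y_1>-a\}$ is
\begin{equation}
\label{kernel}
p^a_t(y,z)=G_t(y-z)\Big(1-e^{-(y_1+a)(z_1+a)/t}\Big)
\leq\frac{(y_1+a)(z_1+a)}t\,G_t(y-z).
\end{equation}
Notice that $t^{-1}G_t\leq(4\pi)^{-N/2}t^{-k}$. This is where the coefficient $k$ of
the logarithmic delay comes from.
\end{enumerate}

The following inequality will be used twice.

\begin{lm}
\label{half}
Let $V$ be either $0$ or one of the functions $V_\beta$. For all $a\in\RR$,
$t>T\geq1$ and $y_1>-a$, we have
$$
|v(t,y)-V(y)|\leq e^{-a}+\frac{y_1+a}{t-T}
\int_{\RR^N}G_{t-T}(y-z)\,(z_1+a)^+\,|v(T,z)-V(z)|\,dz.
$$
\end{lm}

\noindent{\bf Proof.} The difference $w=v-V$ is continuous, grows at most linearly,
and solves $\partial_tw-\Delta w+cw=0$ with $c=e^{-y_1}(v+V)\in[0,2]$. Both $v$ and
$V$ lie in $[0,e^{y_1}]$, so $|w|\leq e^{-a}$ on $\{y_1=-a\}$. The function
$$
W(t,y)=e^{-a}+\int_{z_1>-a}p^a_{t-T}(y,z)\,|w(T,z)|\,dz
$$
solves the heat equation and is at least $e^{-a}$. It is therefore a super solution
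of the equation for $w$, and it dominates $\pm w$ on the parabolic boundary of
$\{t>T,\ y_1>-a\}$. Hence $|w|\leq W$, and we conclude by \eqref{kernel}.
\hfill$\Box$

\medskip
The parameters $a$ and $\beta$ are free, so we may choose them in terms of the final
time~$t$. This is what replaces a logarithmically moving frame. We first apply the
lemma on $[1,t]$, with $V=0$, and get an upper bound that is sharp up to logarithmic
factors. That is enough to show that, in $\{y_1>0\}$, the nonlinear term and the
boundary values are both integrable in time. So $v$ behaves there like a solution of
the Dirichlet heat equation, that is, like $\alpha\,t^{-k}y_1$. We then apply the
lemma on $[t-\sqrt t,t]$, with $V$ the wave that has the same slope, and obtain
convergence along the ray $\RR_+\Theta$. No estimate has to be uniform in $\Theta$,
because uniformity will come from the reflection.

\section{Convergence ahead of the front}
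\label{s3}

Let us introduce the region ${\cal Z}_t$ and the moment $M(T)$:
$$
{\cal Z}_t=\{y:\ t^{1/5}\leq y_1\leq|y|\leq t^{1/3}\},\qquad
M(T)=\frac1{(4\pi)^{N/2}}\int_{z_1>0}z_1\,v(T,z)\,dz.
$$
For $T>1$ we have $0<M(T)<+\infty$, by \eqref{gauss} and the positivity of $u$. This
section is devoted to the following statement.

\begin{thm}
\label{ahead}
As $T\to+\infty$, $M(T)$ has a limit $\alpha\in(0,+\infty)$, and
\begin{equation}
\label{slope}
\lim_{t\to+\infty}\ \sup_{y\in{\cal Z}_t}\Big|\frac{t^kv(t,y)}{y_1}-\alpha\Big|=0.
\end{equation}
Moreover,
\begin{equation}
\label{global}
t^kv(t,y)\leq C\,(y_1^++\ln^2t)\qquad\hbox{for all }t\geq4,\ y\in\RR^N.
\end{equation}
\end{thm}

\subsection{A rough upper bound}

\begin{lm}
\label{rough}
For $t\geq2$ we have
\begin{equation}
\label{r1}
v(t,y)\leq C\,t^{-k}\ln t\,(y_1^++\ln t)\qquad\hbox{for all }y\in\RR^N,
\end{equation}
and
\begin{equation}
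\label{r2}
\sup_{y_1\geq0}e^{-y_1}v(t,y)\leq Ct^{-5/4},\qquad
\int_{\RR^{N-1}}v(t,0,y')\,dy'\leq Ct^{-5/4}.
\end{equation}
(If $N=1$, the integral stands for $v(t,0)$.)
\end{lm}

\noindent{\bf Proof.} Set $a=k\ln t$. If $y_1\leq-a$, then
$v\leq e^{y_1}\leq t^{-k}$. If $y_1>-a$, we use Lemma~\ref{half} with $V=0$ and
$T=1$. As $v(1,\cdot)$ is bounded and compactly supported, it gives
$$
v(t,y)\leq t^{-k}+C\,t^{-k}(y_1+a)(1+a).
$$
This proves \eqref{r1}. The first bound in \eqref{r2} follows, because $k\geq3/2$.
For the second one, we use \eqref{r1} where $|y'|\leq\sqrt t\,\ln t$, and
\eqref{gauss} elsewhere. The integral is thus at most
$$
C\,t^{-k}\ln^2t\,(\sqrt t\,\ln t)^{N-1}+C\,t^{-1/2}e^{-(\ln t)^2/8}
\leq C\,t^{-3/2}(\ln t)^{N+1}\leq Ct^{-5/4}.
$$
\hfill$\Box$

\subsection{Convergence to a linear profile}

\noindent{\bf Proof of Theorem \ref{ahead}.} Let $T\geq2$; the constants $C$ below do
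not depend on $T$. In $\{t>T,\ y_1>0\}$, the bounded solution of the heat equation
that agrees with $v$ on the parabolic boundary is $h+b$, where
\begin{align*}
h(t,y)&=\int_{z_1>0}p^0_{t-T}(y,z)\,v(T,z)\,dz,\\
b(t,y)&=\int_T^t\!\!\int_{\RR^{N-1}}\frac{y_1}{t-\sigma}\,
G_{t-\sigma}(y_1,y'-z')\,v(\sigma,0,z')\,dz'\,d\sigma.
\end{align*}
By \eqref{eqv} and \eqref{r2}, we have $-Ct^{-5/4}v\leq\partial_tv-\Delta v\leq0$ in
this domain. The maximum principle therefore places $v$ between
$h\exp\big(-C\int_T^t\sigma^{-5/4}d\sigma\big)$ and $h+b$.

Let us bound $b$ for $t\geq2T$. When $\sigma\leq t/2$, the kernel in $b$ is at most
$Cy_1t^{-k}$, and we use the second bound in \eqref{r2}. When $\sigma\geq t/2$, we
have $v(\sigma,0,z')\leq Ct^{-k}\ln^2t$ by \eqref{r1}, and we use the fact that the
kernel has integral at most $1$ in $(\sigma,z')$. Altogether, for $t\geq2T$ and
$y_1>0$,
\begin{equation}
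\label{sandwich}
e^{-CT^{-1/4}}\,t^kh(t,y)\ \leq\ t^kv(t,y)\ \leq\
t^kh(t,y)+CT^{-1/4}y_1+C\ln^2t.
\end{equation}

We turn to $h$. By \eqref{kernel}, the quantity $t^kp^0_{t-T}(y,z)/y_1$ is at most
$2^k(4\pi)^{-N/2}z_1$ when $t\geq2T$. For fixed $T$ and $z$, it tends to
$(4\pi)^{-N/2}z_1$ as $t\to+\infty$, uniformly in $y\in{\cal Z}_t$. By dominated
convergence,
\begin{equation}
\label{hlim}
t^kh(t,y)\leq2^kM(T)\,y_1,\qquad
\lim_{t\to+\infty}\ \sup_{y\in{\cal Z}_t}\Big|\frac{t^kh(t,y)}{y_1}-M(T)\Big|=0.
\end{equation}
Taking $T=2$ in \eqref{sandwich} and \eqref{hlim} gives \eqref{global} for $y_1>0$.
For $y_1\leq0$, \eqref{global} is contained in \eqref{r1}.

Finally, let $\underline\alpha$ and $\overline\alpha$ be the lower and upper limits
of $t^kv(t,y)/y_1$ as $t\to+\infty$ with $y\in{\cal Z}_t$. They do not depend on $T$.
As $\ln^2t/y_1\to0$ in ${\cal Z}_t$, we infer from \eqref{sandwich} and \eqref{hlim}
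that
$$
e^{-CT^{-1/4}}M(T)\ \leq\ \underline\alpha\ \leq\ \overline\alpha\ \leq\
M(T)+CT^{-1/4}\qquad\hbox{for every }T\geq2.
$$
A single value of $T$ shows that $0<\underline\alpha\leq\overline\alpha<+\infty$. In
particular $M$ is bounded on $[2,+\infty)$. Letting $T\to+\infty$, we obtain
$\underline\alpha=\overline\alpha=\lim M(T)$. \hfill$\Box$

\section{Convergence to the translated wave}
\label{s4}

We define $s^\infty(\Theta)=-\ln\alpha$, with $\alpha$ given by Theorem \ref{ahead}.
This is precisely \eqref{formula}. Let us first prove convergence along each ray.

\begin{prop}
\label{ray}
For all $\Theta\in\Sph$ and $r\in\RR$, we have
$$
\lim_{t\to+\infty}u\big(t,(m(t)+r)\Theta\big)=U\big(r+s^\infty(\Theta)\big).
$$
\end{prop}

\noindent{\bf Proof.} Write $s=s^\infty(\Theta)$ and fix $\ell>-r$. In this proof,
$C$ may depend on $r$. For large~$t$, we apply Lemma \ref{half} with
$$
T=t-\sqrt t,\qquad a=k\ln t+\ell,\qquad V=V_{k\ln t+s},\qquad y=(r-k\ln t)\Theta.
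$$
Then $y_1+a=r+\ell$, $t^kv(t,y)=e^ru(t,(m(t)+r)\Theta)$ and $t^kV(y)=e^rU(r+s)$.
Multiplying by $t^k$ and setting $z=y+t^{1/4}\zeta$ in the integral, we find
\begin{equation}
\label{match}
\begin{split}
e^r\big|u\big(t,(m(t)+r)\Theta\big)&-U(r+s)\big|\\
&\leq e^{-\ell}+(r+\ell)\int_{\RR^N}G_1(\zeta)
\Big(\zeta_1+\frac{r+\ell}{t^{1/4}}\Big)^+\big|A_t(\zeta)-B_t(\zeta)\big|\,d\zeta,
\end{split}
\end{equation}
where
$$
A_t(\zeta)=t^{k-1/4}\,v(T,y+t^{1/4}\zeta),\qquad
B_t(\zeta)=t^{-1/4}\,e^{r+t^{1/4}\zeta_1}\,U(r+t^{1/4}\zeta_1+s).
$$
By \eqref{global} and \eqref{tail}, both $A_t(\zeta)$ and $B_t(\zeta)$ are at most
$C(1+|\zeta|)$.

Fix $\zeta$ with $\zeta_1>0$. For large $t$, the point $y+t^{1/4}\zeta$ belongs to
${\cal Z}_T$, and its first coordinate is equivalent to $t^{1/4}\zeta_1$. Since
$T\sim t$, \eqref{slope} gives $A_t(\zeta)\to\alpha\zeta_1$, while \eqref{tail} gives
$B_t(\zeta)\to e^{-s}\zeta_1=\alpha\zeta_1$. If instead $\zeta_1<0$, the integrand in
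\eqref{match} vanishes for large $t$. So the integral tends to $0$ by dominated
convergence, and the upper limit of the left side of \eqref{match} is at most
$e^{-\ell}$. It remains to let $\ell\to+\infty$. \hfill$\Box$

\medskip
Different rays are compared by means of Jones's reflection \cite{Jo}.

\begin{lm}
\label{reflect}
Let $\rho>\rho'\geq0$ and $\Theta,\Theta'\in\Sph$ satisfy
\begin{equation}
\label{cone}
(\rho-\rho')\Big(1-\frac{2R}{\rho+\rho'}\Big)\geq R\,|\Theta-\Theta'|.
\end{equation}
Then $u(t,\rho\Theta)\leq u(t,\rho'\Theta')$ for all $t\geq1$.
\end{lm}

\noindent{\bf Proof.} Set $x=\rho\Theta$ and $x'=\rho'\Theta'$. From the identity
$$
2(x-x')=(\rho+\rho')(\Theta-\Theta')+(\rho-\rho')(\Theta+\Theta')
$$
and \eqref{cone}, we get $2R|x-x'|\leq\rho^2-\rho'^2$. Hence, for $|z|\leq R$,
$$
|z-x|^2-|z-x'|^2=\rho^2-\rho'^2-2z\cdot(x-x')\geq0.
$$
Thus $u_0$ vanishes in the half-space $H=\{z:|z-x|<|z-x'|\}$. Let $z^*$ be the mirror
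image of $z$ with respect to $\partial H$. The function $u(t,z)-u(t,z^*)$ solves a
linear equation with a bounded coefficient, vanishes on $\partial H$, and is
nonpositive in $H$ at $t=1$. So it remains nonpositive in $H$. We conclude by taking
$z=x$, for which $z^*=x'$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Let $\Theta,\Theta'\in\Sph$ and
$r>R|\Theta-\Theta'|$. For large $t$, condition \eqref{cone} holds with
$\rho=m(t)+r$ and $\rho'=m(t)$. Lemma \ref{reflect} and Proposition \ref{ray} yield
$U(r+s^\infty(\Theta))\leq U(s^\infty(\Theta'))$, that is,
$s^\infty(\Theta')-s^\infty(\Theta)\leq r$. Therefore $s^\infty$ is $R$-Lipschitz.

To prove \eqref{conv}, consider any sequences $t_n\to+\infty$ and
$x_n=\rho_n\Theta_n$, with $\rho_n>0$ and $\Theta_n\in\Sph$, and set
$r_n=\rho_n-m(t_n)$. We must show that
$u(t_n,x_n)-U(r_n+s^\infty(\Theta_n))\to0$. It is enough to do so when
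$\Theta_n\to\Theta$ and $r_n\to r_\infty\in[-\infty,+\infty]$.

If $r$ is real and $r<r_\infty$, Lemma \ref{reflect} applies for large $n$ to the
points $x_n$ and $(m(t_n)+r)\Theta$. Indeed, the left side of \eqref{cone} tends to
$r_\infty-r>0$ and the right side tends to $0$. If $r>r_\infty$, the lemma applies in
the same way with the two points exchanged. By Proposition~\ref{ray},
\begin{align*}
\limsup_{n\to+\infty}u(t_n,x_n)&\leq U(r+s^\infty(\Theta))
\quad\hbox{for all real }r<r_\infty,\\
\liminf_{n\to+\infty}u(t_n,x_n)&\geq U(r+s^\infty(\Theta))
\quad\hbox{for all real }r>r_\infty.
\end{align*}
We let $r\to r_\infty$, using also $0\leq u\leq1$ when $r_\infty$ is infinite, and
obtain $u(t_n,x_n)\to U(r_\infty+s^\infty(\Theta))$. As $s^\infty$ is continuous,
$U(r_n+s^\infty(\Theta_n))$ has the same limit. \hfill$\Box$

\section{Discussion}
\label{s5}

The quadratic form of the nonlinearity plays a small role. Let $f\in C^2([0,1])$ be
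positive on $(0,1)$, with $f(0)=f(1)=0$ and $f'\leq f'(0)=1$; this includes the
smooth concave case. The minimal front still satisfies \eqref{tail}. With
$g(u)=u-f(u)$, the nonlinear term in \eqref{eqv} becomes $e^{y_1}g(e^{-y_1}v)$. We
have used only three of its properties: $g\geq0$ in \eqref{gauss} and in the upper
bound of \eqref{sandwich}, $g(u)\leq Cu^2$ in the lower bound of \eqref{sandwich},
and $g'\geq0$ in Lemma \ref{half}. So Theorem \ref{main} holds for
$\partial_tu=\Delta u+f(u)$, with the same proof. Under the weaker condition
$f(u)\leq f'(0)u$, the proof of Lemma \ref{half} breaks down for $V=V_\beta$, and we
make no claim in that case.

The dimension enters only through the decay $t^{-N/2-1}$ of the Dirichlet heat kernel
of a half-space. The delay $\frac{N-1}2\ln t$, which is a curvature effect in polar
coordinates, appears here as the free spreading of $v$ in the $N-1$ transverse
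variables. For $N=1$, Sections \ref{s2} to \ref{s4} prove Bramson's theorem for
compactly supported data.

The argument does rely on the homogeneity of the medium, through both the explicit
kernel and the reflection. It does not cover, as it stands, the asymptotically
homogeneous equations discussed at the end of \cite{RRR}, for which the barrier
method is more flexible.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ABK} L.-P. Arguin, A. Bovier, N. Kistler, {\it The extremal process of
branching Brownian motion}, Probab. Theory Related Fields {\bf 157} (2013), 535--574.

\bibitem{AW} D.G. Aronson, H.F. Weinberger, {\it Multidimensional nonlinear diffusion
arising in population genetics}, Adv. Math. {\bf 30} (1978), 33--76.

\bibitem{Be} H. Berestycki, {\it The influence of advection on the propagation of
fronts in reaction-diffusion equations}, in: Nonlinear PDE's in Condensed Matter and
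Reactive Flows, NATO Sci. Ser. C {\bf 569} (2002), 11--48.

\bibitem{Br} M. Bramson, {\it Convergence of solutions of the Kolmogorov equation to
travelling waves}, Mem. Amer. Math. Soc. {\bf 44} (1983), no. 285.

\bibitem{Du} A. Ducrot, {\it On the large time behaviour of the multi-dimensional
Fisher-KPP equation with compactly supported initial data}, Nonlinearity {\bf 28}
(2015), 1043--1076.

\bibitem{Ga} J. G\"artner, {\it Location of wave fronts for the multi-dimensional
K-P-P equation and Brownian first exit densities}, Math. Nachr. {\bf 105} (1982),
317--351.

\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, {\it A short proof of
the logarithmic Bramson correction in Fisher-KPP equations}, Netw. Heterog. Media
{\bf 8} (2013), 275--289.

\bibitem{Hu} Y. Hu, {\it Bramson correction and convergence to the critical wave for
Fisher-KPP equations on $\mathbb{Z}^d$}, arXiv:2609.10143 (2026).

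\bibitem{Jo} C.K.R.T. Jones, {\it Asymptotic behaviour of a reaction-diffusion
equation in higher space dimensions}, Rocky Mountain J. Math. {\bf 13} (1983),
355--364.

\bibitem{KPP} A.N. Kolmogorov, I.G. Petrovskii, N.S. Piskunov, {\it \'Etude de
l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son
application \`a un probl\`eme biologique}, Bull. Univ. \'Etat Moscou, S\'er. Inter. A
{\bf 1} (1937), 1--26.

\bibitem{LS} S.P. Lalley, T. Sellke, {\it A conditional limit theorem for the frontier
of a branching Brownian motion}, Ann. Probab. {\bf 15} (1987), 1052--1061.

\bibitem{LZ} X. Liang, Z. Zhen, {\it Whole-space eventual log-concavity and level-set
geometry for the multidimensional Fisher-KPP equation}, arXiv:2610.30702 (2026).

\bibitem{NRR} J. Nolen, J.-M. Roquejoffre, L. Ryzhik, {\it Convergence to a single
wave in the Fisher-KPP equation}, Chinese Ann. Math. Ser. B {\bf 38} (2017), 629--646.

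\bibitem{PW} M.H. Protter, H.F. Weinberger, {\it Maximum Principles in Differential
Equations}, Prentice-Hall, 1967.

\bibitem{Rob} M.I. Roberts, {\it A simple path to asymptotics for the frontier of a
branching Brownian motion}, Ann. Probab. {\bf 41} (2013), 3518--3541.

\bibitem{RRR} J.-M. Roquejoffre, L. Rossi, V. Roussier-Michon, {\it Sharp large time
behaviour in $N$-dimensional Fisher-KPP equations}, Discrete Contin. Dyn. Syst.
{\bf 39} (2019), 7265--7290; arXiv:1903.11274.

\bibitem{Ro} L. Rossi, {\it Symmetrization and anti-symmetrization in parabolic
equations}, Proc. Amer. Math. Soc. {\bf 145} (2017), 2527--2537.

\bibitem{SBM} R. Stasi\'nski, J. Berestycki, B. Mallein, {\it Derivative martingale of
the branching Brownian motion in dimension $d\geq1$}, Ann. Inst. Henri Poincar\'e
Probab. Stat. {\bf 57} (2021), 1786--1810.

\bibitem{Wa} Y. Wang, {\it Directional delays and singular strong-barrier limits for
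Fisher-KPP propagation across a semipermeable interface}, arXiv:2610.21328 (2026).

\end{thebibliography}
}

\end{document}
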